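\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Rep}{\underline{Rep}}
\newcommand{\Op}{O^{\mathfrak{p}}_{t,V}}
\newcommand{\hO}{\widehat{O}^{\mathfrak{p}}_{t,V}}
\newcommand{\hSW}{\widehat{SW}}
\newcommand{\Vt}{V^{\underline{\otimes}t}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
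\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\id}{\operatorname{Id}}

\begin{document}

\title{A short proof of Schur-Weyl duality for Deligne categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entova-Aizenbud proved that the complex tensor power $\Vt$ of a unital vector space $V$ defines an anti-equivalence between a Serre quotient of the abelian envelope of $\Rep(S_t)$ and a parabolic category $O$ for $\gl(V)$, taken modulo finite-dimensional modules. We give a short proof which is uniform in $t\in\bC$ and involves no block-by-block computation. The main step is a Poincar\'e-Birkhoff-Witt argument, which shows that the Schur-Weyl functor sends the weight components of $\Vt$ to modules representing the weight space functors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Deligne's tensor categories $\Rep(S_t)$, $t\in\bC$, interpolate the categories of representations of the symmetric groups \cite{D}. They are semisimple unless $t$ is a non-negative integer. In the remaining cases they embed into abelian envelopes $\Rep^{ab}(S_t)$, constructed by Deligne and studied by Comes and Ostrik \cite{CO2}.

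Let $V$ be a finite-dimensional unital vector space, that is, a space with a chosen non-zero vector $v_0$. For $t\notin\bZ_+$, Etingof \cite{E} defined the $t$-th tensor power of $V$ and related $\Rep(S_t)$ to a parabolic category $O$ for $\gl(V)$. Entova-Aizenbud \cite{EA} constructed the tensor power $\Vt$ for every $t$ and proved the duality stated below. Her proof, the only one we know of, classifies the blocks on both sides, using lifting of objects, quantum $SL(2)$ and BGG reciprocity. It then computes the images of the simple, standard, co-standard and projective objects, and the morphisms between projectives.

In this paper we prove the same theorem by looking only at weight spaces. The closest earlier work in this direction concerns permutation modules. These were interpolated by Harman \cite{H}, and Ryba \cite{R} presented the resulting categories in terms of Lusztig's idempotented enveloping algebra. Recently Day and Kujawa \cite{DK} realized their interpolated Schur algebras as quotients of an idempotented enveloping algebra, and identified the finitely generated modules with a full subcategory of parabolic category $O$. They mention a Schur-Weyl duality between these algebras and Deligne's category as a further question.

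Propositions \ref{prop:basis} and \ref{prop:universal} below are a form of these presentation results, and we prove them from scratch. The monomials we use are modelled on the truncated PBW bases of Doty and Giaquinto \cite{DG}, and the leading term argument is of the kind used in \cite{BLM}. Our contribution is the observation that the whole duality, including the non-semisimple case, follows from this one computation.

\subsection{Summary of results}
Let $\Op$ be the parabolic category $O$ of degree $t$ attached to $(V,v_0)$ (Definition \ref{def:O}). Let $\hat\pi:\Op\to\hO$ be its Serre quotient by the finite-dimensional modules. The object $\Vt$ is an $Ind$-object of $\Rep(S_t)$ with an action of $\gl(V)$, so we may consider the contravariant functors
$$SW:=\Hom(\,\cdot\,,\Vt),\qquad \hSW:=\hat\pi\circ SW$$
on $\Rep^{ab}(S_t)$. We prove the following result \cite[Theorem 1]{EA}.

\begin{introtheorem}\label{thm:main}
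For every $t\in\bC$ and every finite-dimensional unital vector space $V$, the functor $SW$ takes values in $\Op$, and $\hSW$ is exact and essentially surjective. It induces an equivalence of abelian categories
$$\bigl(\Rep^{ab}(S_t)/\Ker(\hSW)\bigr)^{op}\longrightarrow\hO .$$
In particular, $\hO$ is a Serre quotient of $\Rep^{ab}(S_t)^{op}$.
\end{introtheorem}

Write $\Vt=\bigoplus_\alpha T_\alpha$ for the weight decomposition. The proof rests on two facts.
\begin{itemize}
\item The module $SW(T_\alpha)$ is generated by one vector of weight $\alpha$. This vector can be mapped to any vector of weight $\alpha$ in any module of $\Op$.
\item All but finitely many of the objects $T_\alpha$ are injective.
\end{itemize}
The second fact gives exactness, much as in \cite{EA}. The first shows that every module is a quotient of some $SW(Y)$, and that every submodule of $SW(X)$ is the image of some $SW(f)$. An exact functor with these two properties is a Serre quotient functor.

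No result of \cite{EA} is used. Besides the PBW theorem and standard category theory, we quote only the construction of $\Rep(S_t)$ and two properties of its envelope: it is a tensor category with the usual finiteness conditions, and its unit is a quotient of a projective object lying in $\Rep(S_t)$. These are due to Deligne and to Comes and Ostrik (whose proof does use the blocks of $\Rep(S_t)$). They do not involve $\gl(V)$, and they are also among the inputs of \cite{EA}.

\subsection{Structure of the paper}
Section \ref{sec:notation} fixes notation and gives the criterion for Serre quotients. Sections \ref{sec:classical}, \ref{sec:Deligne} and \ref{sec:O} contain one lemma each, on ordinary tensor powers, on the Deligne category and on category $O$. In Section \ref{sec:power} we recall the object $\Vt$ and find a PBW basis of $SW(T_\alpha)$. Theorem \ref{thm:main} is proved in Section \ref{sec:SW}.

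\section{Notation and definitions}\label{sec:notation}

We work over $\bC$, and write $\bZ_+=\{0,1,2,\dots\}$ and $[k]=\{1,\dots,k\}$.

\subsection{Weights and monomials}
Choose a splitting $V=\bC v_0\oplus U$ and a basis $v_1,\dots,v_n$ of $U$. Let $E_{ij}\in\gl(V)$, $0\le i,j\le n$, be the matrix units, so that $E_{ij}v_j=v_i$. Let $\cU$ be the enveloping algebra of $\gl(V)$, and $\cU_{\le r}$ its PBW filtration.

A $\gl(V)$-module $M$ has \emph{degree} $t$ if $\id_V$ acts on it by $t$. For $\alpha\in\bZ^n$ we put $|\alpha|=\sum_i\alpha_i$, and denote by $M_\alpha$ the subspace on which $E_{ii}$ acts by $\alpha_i$ for all $i\in[n]$. In degree $t$, the element $E_{00}$ acts on $M_\alpha$ by $t-|\alpha|$.

\begin{definition}
A \emph{table} is a family $A=(a_{ij})$ of non-negative integers, indexed by the pairs $0\le i,j\le n$ with $i\ne j$. We put
$$|A|=\sum a_{ij},\qquad A!=\prod a_{ij}!,\qquad E^A=\prod E_{ij}^{a_{ij}}\in\cU,$$
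the last product being taken in some fixed order. For $\alpha\in\bZ_+^n$, the table $A$ is \emph{$\alpha$-admissible} if
$$\sum_{0\le i\le n,\ i\ne j}a_{ij}\le\alpha_j\qquad\text{for all }j\in[n].$$
There is no condition on the column $j=0$.
\end{definition}

\subsection{Serre quotients}
We use the following standard facts \cite[Chapter III]{G}. A Serre quotient functor $\pi$ is exact, and inverts every morphism whose kernel and cokernel it kills. Each subobject of $\pi(M)$ has the form $\pi(N)$ with $N\subset M$. An exact functor $F:\mathcal B\to\mathcal C$ induces an exact functor $\bar F:\mathcal B/\Ker(F)\to\mathcal C$.

\begin{lemma}\label{lem:Serre}
Let $F:\mathcal B\to\mathcal C$ be an exact functor between abelian categories. Assume that
\begin{enumerate}
\item[(a)] every object of $\mathcal C$ is a quotient of some $F(X)$;
\item[(b)] every subobject of any $F(X)$ is the image of $F(f)$ for some $f:Y\to X$.
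\end{enumerate}
Then $F$ is essentially surjective and $\bar F$ is an equivalence.
\end{lemma}

\begin{proof}
By (a) and (b), every object of $\mathcal C$ is isomorphic to some $\Coker F(f)\cong F(\Coker f)$. The functor $\bar F$ is exact and kills no non-zero object, so it is faithful.

To see that it is full, let $\phi:F(X)\to F(X')$ be a morphism. By (b) and exactness, the graph of $\phi$ equals $F(Z)$ for some subobject $Z\subset X\oplus X'$. Let $p:Z\to X$ and $p':Z\to X'$ be the projections. Then $F(p)$ is invertible, so $F$ kills the kernel and cokernel of $p$. Hence $p$ is invertible in $\mathcal B/\Ker(F)$, and $\phi=\bar F(p'\circ p^{-1})$.
\end{proof}

\section{Classical tensor powers}\label{sec:classical}

Let $d\in\bZ_+$. We identify a \emph{word} $w:[d]\to\{0,\dots,n\}$ with the basis vector $v_{w(1)}\otimes\dots\otimes v_{w(d)}$ of $V^{\otimes d}$. The \emph{type} of a pair of words $(w,w')$ is the table
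$$a_{ij}=\#\{p\in[d]: w(p)=j,\ w'(p)=i\}.$$
Let $\xi_Aw$ be the sum of all words $w'$ for which $(w,w')$ has type $A$. On each weight space, the non-zero operators $\xi_A$ belong to the usual basis of the Schur algebra \cite[Section 2.3]{Gr}.

The words in $\xi_Aw$ differ from $w$ in exactly $|A|$ places, and different tables give disjoint sets of words. If $w$ has weight $\alpha$, the table $A$ is $\alpha$-admissible and $d\ge|\alpha|+|A|$, then $\xi_Aw\ne0$.

\begin{lemma}\label{lem:leading}
The vector $E^Aw-A!\,\xi_Aw$ is a linear combination of words which differ from $w$ in fewer than $|A|$ places.
\end{lemma}

\begin{proof}
Expand $E^Aw$ by choosing, for each of the $|A|$ factors of $E^A$, the place at which it acts. If some place is chosen twice, fewer than $|A|$ letters can change. The choices of pairwise distinct places produce exactly the words $w'$ with $(w,w')$ of type $A$, each of them $A!$ times.
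\end{proof}

\section{Deligne category $\Rep(S_t)$}\label{sec:Deligne}

\subsection{Objects $\Delta_k$ and interpolation}
A \emph{matching} from $[k]$ to $[l]$ is a subset of $[k]\times[l]$ on which both projections are injective. Its elements are called edges. Two injections $f:[k]\to[d]$ and $g:[l]\to[d]$ determine the matching $\mu(f,g)=\{(a,b):f(a)=g(b)\}$.

We recall three facts from the construction of the rigid tensor category $\Rep(S_t)$; see \cite[Sections 2 and 6]{D}, \cite[Section 2]{CO} and \cite[Section 3.1]{CO2}.
\begin{enumerate}
\item[(D1)] There are objects $\Delta_k$, $k\in\bZ_+$, with $\Delta_0=\one$, such that every object is a direct summand of a finite direct sum of them. The matchings from $[k]$ to $[l]$ form a basis of $\Hom(\Delta_k,\Delta_l)$. The structure constants of composition are polynomials in $t$.
\item[(D2)] For $t=d\in\bZ_+$ there is a linear functor $\cS_d$ to $Rep(S_d)$. It sends $\Delta_k$ to the space with basis the injections $[k]\to[d]$, and a matching $\mu$ to the operator $f\mapsto\sum_{g:\,\mu(f,g)=\mu}g$.
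\item[(D3)] The object $\Delta_k$ is an algebra, whose unit is the empty matching $u_k:\one\to\Delta_k$.
\end{enumerate}

For $d\ge k+l$, the operators in (D2) are linearly independent. Now suppose that a morphism is built from matchings by composition and by linear combinations with coefficients polynomial in $t$. Its coordinates are then polynomials in $t$, so they can be computed in $Rep(S_d)$ for large $d$. We call this \emph{interpolation}.

For example, the graphs of permutations give an action of $S_k$ on $\Delta_k$, and composing a matching with them relabels the ends of its edges. Also, for $j\le k$, the graph $\Delta_j\to\Delta_k$ of the inclusion $[j]\subset[k]$ takes $u_j$ to $u_k$.

\subsection{Abelian envelope}
Put $\cA=\Rep^{ab}(S_t)$. For $t\notin\bZ_+$ this means $\Rep(S_t)$ itself, which is semisimple \cite[Th\'eor\`eme 2.18]{D}. For all $t$ the following holds.
\begin{enumerate}
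\item[(A1)] $\cA$ is a rigid abelian tensor category containing $\Rep(S_t)$ as a full tensor subcategory. Its objects have finite length and its $\Hom$-spaces are finite-dimensional.
\item[(A2)] The unit $\one$ is a quotient of a projective object of $\cA$ which lies in $\Rep(S_t)$.
\end{enumerate}
For $t\in\bZ_+$, (A1) is in \cite[Proposition 8.19]{D} and \cite[Section 2.2]{CO2}. Property (A2) holds because $\cA$ has enough projectives and all of them lie in $\Rep(S_t)$; see \cite[Section 4]{CO2}, and also the description of the projective objects in \cite{FHL}.

The next lemma is a weak form of the splitting property of $\Delta_{t+1}$, due to Deligne, on which \cite{CO2} is based. We deduce it from (A1) and (A2).

\begin{lemma}\label{lem:injective}
For all sufficiently large $k$, the object $\Delta_k$ is injective in $\cA$.
\end{lemma}

\begin{proof}
Dualizing (A2), we get a monomorphism $\one\to I$, with $I$ injective and in $\Rep(S_t)$. By (D1), some composite $\one\to I\to\Delta_j$ is non-zero. Since $\Hom(\one,\Delta_j)=\bC u_j$, the morphism $u_j$ factors through $I$. Hence so does $u_k$ for every $k\ge j$. By (D3), the identity of $\Delta_k$ therefore factors as
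$$\Delta_k\longrightarrow\Delta_k\otimes I\longrightarrow\Delta_k\otimes\Delta_k\longrightarrow\Delta_k .$$
So $\Delta_k$ is a direct summand of $\Delta_k\otimes I$. The latter is injective, because the functor $\Hom(\,\cdot\,,\Delta_k\otimes I)\cong\Hom(\Delta_k^*\otimes\,\cdot\,,I)$ is exact.
\end{proof}

\section{Parabolic category $O$}\label{sec:O}

Let $\mathfrak u^+$ be the span of $E_{01},\dots,E_{0n}$.

\begin{definition}\label{def:O}
The category $\Op$ consists of the finitely generated $\gl(V)$-modules of degree $t$ which are direct sums of simple polynomial $\gl(U)$-modules, and on which $\mathfrak u^+$ acts locally finitely.
\end{definition}

This is the definition given in \cite{EA} for a split space $V$. The last two conditions say that the action of $\gl(U)\ltimes\mathfrak u^+$ integrates to the stabilizer $GL(U)\ltimes U^*$ of $v_0$, with polynomial composition factors.

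As $\cU$ is Noetherian, $\Op$ is closed under submodules, quotients and finite direct sums. Every $M\in\Op$ satisfies $M=\bigoplus_{\alpha\in\bZ_+^n}M_\alpha$. In particular, $M$ is generated by finitely many weight vectors.

\begin{lemma}\label{lem:span}
Let $M\in\Op$ and $m\in M_\alpha$. Then $\cU m$ is spanned by the vectors $E^Am$ with $A$ an $\alpha$-admissible table.
\end{lemma}

\begin{proof}
The elements $E_{ii}$ act on $m$ by scalars. So, by the PBW theorem, $\cU_{\le r}m$ is spanned by the $E^Am$ with $|A|\le r$.

Suppose that $A$ violates admissibility in the column $j\in[n]$. Modulo $\cU_{\le|A|-1}$ we may reorder $E^A$ so that the factor $\prod_{i\ne j}E_{ij}^{a_{ij}}$ acts first. This factor sends $m$ to a weight space whose $j$-th coordinate is $\alpha_j-\sum_{i\ne j}a_{ij}<0$, and so kills $m$. Thus $E^Am\in\cU_{\le|A|-1}m$, and the lemma follows by induction on $r$.
\end{proof}

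\section{Complex tensor powers}\label{sec:power}

\subsection{Definition of $\Vt$}
Let $res_l:\Delta_k\to\Delta_{k-1}$ be the order-preserving matching which misses only the point $l\in[k]$, and let $res_l^*:\Delta_{k-1}\to\Delta_k$ be its transpose. On tensor powers of $U$, let $v_i^{(l)}$ insert $v_i$ as the $l$-th factor, and let $(v_j^*)^{(l)}$ contract the $l$-th factor with the dual basis vector $v_j^*$.

\begin{definition}[\cite{EA}]\label{def:power}
Put $\Vt=\bigoplus_{k\ge0}(U^{\otimes k}\otimes\Delta_k)^{S_k}$. On the $k$-th summand, $\gl(U)$ acts through $U^{\otimes k}$, the element $E_{00}$ acts by $t-k$, and for $i,j\in[n]$
$$E_{i0}=\frac1{k+1}\sum_{l=1}^{k+1}v_i^{(l)}\otimes res_l^*,\qquad E_{0j}=\sum_{l=1}^{k}(v_j^*)^{(l)}\otimes res_l .$$
\end{definition}

Let $t=d\in\bZ_+$. For a word $w$ whose support $Z=\{p:w(p)\ne0\}$ has $k$ elements, put
$$\Phi(w)=\frac1{k!}\sum_{f:[k]\xrightarrow{\sim}Z}v_{w(f(1))}\otimes\dots\otimes v_{w(f(k))}\otimes f .$$
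The following lemma is known from \cite{EA}; here is a direct proof.

\begin{lemma}\label{lem:Phi}
The map $\Phi:V^{\otimes d}\to\cS_d(V^{\underline{\otimes}d})$ is an isomorphism commuting with all $E_{ij}$. For every $t$, Definition \ref{def:power} gives an action of $\gl(V)$ on $\Vt$.
\end{lemma}

\begin{proof}
The vectors $\Phi(w)$ are the averages of the $S_k$-orbits on the basis vectors $v_{i_1}\otimes\dots\otimes v_{i_k}\otimes f$, so $\Phi$ is bijective. It clearly commutes with $\gl(U)$ and with $E_{00}$.

The operator $\cS_d(res_l^*)$ inserts a new value $p\notin Z$ into $f$ at position $l$, and sums over $p$. For fixed $p$, each bijection $[k+1]\to Z\cup\{p\}$ arises from exactly one pair $(l,f)$. Hence $E_{i0}\Phi(w)=\Phi(E_{i0}w)$. The operator $\cS_d(res_l)$ deletes the $l$-th value of $f$. For fixed $p$ with $w(p)=j$, each bijection $[k-1]\to Z\setminus\{p\}$ arises from exactly $k$ pairs $(l,f)$. Hence $E_{0j}\Phi(w)=\Phi(E_{0j}w)$.

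Thus, after applying $\cS_d$, the formulas take invariants to invariants and satisfy the commutation relations of $\gl(V)$. By interpolation, the same is true for every $t$.
\end{proof}

\subsection{Weight components}
We have $\Vt=\bigoplus_{\alpha\in\bZ_+^n}T_\alpha$, where $T_\alpha=((U^{\otimes k})_\alpha\otimes\Delta_k)^{S_k}$ and $k=|\alpha|$. Let $\iota_\alpha:T_\alpha\to\Vt$ be the inclusion. Objects of $\cA$ are compact in $Ind$-$\cA$. So for $X\in\cA$, the $\gl(V)$-module $SW(X)=\Hom(X,\Vt)$ has the weight decomposition
$$SW(X)=\bigoplus_{\alpha\in\bZ_+^n}\Hom(X,T_\alpha).$$

Colour the points of $[k]$ by the weakly increasing map $c_\alpha:[k]\to[n]$ which takes each value $i$ exactly $\alpha_i$ times. Let $S_\alpha\subset S_k$ be the stabilizer of $c_\alpha$. The group $S_k$ permutes the monomial basis of $(U^{\otimes k})_\alpha$ transitively. Taking $k!$ times the coefficient of $v_{c_\alpha(1)}\otimes\dots\otimes v_{c_\alpha(k)}$ therefore gives an identification
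$$T_\alpha\cong\Delta_k^{S_\alpha}.$$
In particular, $T_\alpha$ is a direct summand of $\Delta_{|\alpha|}$. For $t=d$ and a word $w$ of weight $\alpha$, the vector $\Phi(w)$ becomes the sum $\langle w\rangle$ of the $|S_\alpha|$ injections $f$ with $w\circ f=c_\alpha$.

\begin{lemma}\label{lem:xi}
The space $SW(T_\alpha)$ has a basis $\xi_A$ indexed by the $\alpha$-admissible tables. Each $\xi_A$ is a combination of matchings with coefficients independent of $t$. For $t=d$, it acts on words of weight $\alpha$ as in Section \ref{sec:classical}.
\end{lemma}

\begin{proof}
The space $\Hom(T_\alpha,T_\beta)$ is the space of $S_\alpha\times S_\beta$-invariants in $\Hom(\Delta_{|\alpha|},\Delta_{|\beta|})$. So the orbit sums of matchings form a basis of it.

Define the type of a matching as follows, for $i\ne j$ in $[n]$. The entry $a_{ij}$ counts the edges from source colour $j$ to target colour $i$. The entry $a_{0j}$ counts the unmatched source points of colour $j$, and $a_{i0}$ counts the unmatched target points of colour $i$. The number of edges from colour $j$ to colour $j$ is then $\alpha_j-\sum_{i\ne j}a_{ij}$, the sum including $i=0$. Hence, as $\beta$ varies, the types which occur are exactly the $\alpha$-admissible tables, and the type determines both $\beta$ and the orbit. Put
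$$\xi_A=\frac1{|S_\alpha|}\sum_{\mu\text{ of type }A}\mu .$$

Let $t=d$, let $w$ have weight $\alpha$, and let $w\circ f=c_\alpha$. Each injection $g:[|\beta|]\to[d]$ occurs in $\langle w'\rangle$ for a unique word $w'$ of weight $\beta$, and $\mu(f,g)$ has the same type as $(w,w')$. By (D2), the sum of the matchings of type $A$ sends $f$ to $\sum\langle w'\rangle$, taken over the words $w'$ occurring in $\xi_Aw$. Summing over the $|S_\alpha|$ choices of $f$ gives the last claim.
\end{proof}

\begin{proposition}\label{prop:basis}
The vectors $E^A\iota_\alpha$, where $A$ runs over the $\alpha$-admissible tables, form a basis of $SW(T_\alpha)$.
\end{proposition}

\begin{proof}
Write $E^A\iota_\alpha=\sum_Bc_B(t)\,\xi_B$. Here $B$ runs over the finitely many admissible tables with the appropriate target weight, and the $c_B$ are polynomials. Take $t=d$ large and evaluate on a word $w$ of weight $\alpha$. By Lemmas \ref{lem:Phi} and \ref{lem:xi},
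$$E^Aw=\sum_Bc_B(d)\,\xi_Bw .$$
The $\xi_Bw$ are non-empty sums over disjoint sets of words, which differ from $w$ in $|B|$ places. So Lemma \ref{lem:leading} gives $c_A(d)=A!$, and $c_B(d)=0$ whenever $B\ne A$ and $|B|\ge|A|$. By interpolation, for every $t$ we have
$$E^A\iota_\alpha\in A!\,\xi_A+\operatorname{span}\{\xi_B:|B|<|A|\}.$$
Thus the family $E^A\iota_\alpha$ is triangular with respect to the basis $\xi_A$, with non-zero diagonal entries.
\end{proof}

\section{Schur-Weyl duality between $\Rep^{ab}(S_t)$ and $\Op$}\label{sec:SW}

For $X\in\cA$, the module $SW(X)$ has degree $t$. It is the direct sum of the finite-dimensional polynomial $\gl(U)$-modules $(U^{\otimes k}\otimes\Hom(X,\Delta_k))^{S_k}$, and $\mathfrak u^+$ lowers $k$. So $SW(X)$ lies in $\Op$ as soon as it is finitely generated.

\subsection{Images of the weight components}
Let $\cT$ be the class of finite direct sums of objects $T_\alpha$.

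\begin{proposition}\label{prop:universal}
The module $SW(T_\alpha)$ is generated by $\iota_\alpha$ and lies in $\Op$. For any $M\in\Op$ and $m\in M_\alpha$, there is a homomorphism $SW(T_\alpha)\to M$ taking $\iota_\alpha$ to $m$.
\end{proposition}

\begin{proof}
The first statement follows from Proposition \ref{prop:basis}. For the second, let $\Gamma\subset SW(T_\alpha)\oplus M$ be the submodule generated by the weight vector $(\iota_\alpha,m)$. By Lemma \ref{lem:span}, $\Gamma$ is spanned by the vectors $(E^A\iota_\alpha,E^Am)$ with $A$ admissible. By Proposition \ref{prop:basis}, their first components form a basis of $SW(T_\alpha)$. So $\Gamma$ projects isomorphically onto $SW(T_\alpha)$, and it is the graph of the required homomorphism.
\end{proof}

\begin{corollary}\label{cor:generation}
\mbox{}
\begin{enumerate}
\item[(a)] Every $M\in\Op$ is a quotient of $SW(Y)$ for some $Y\in\cT$.
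\item[(b)] For $X\in\cA$, the finitely generated submodules of $SW(X)$ are exactly the images of the maps $SW(f)$, where $f:X\to Y$ and $Y\in\cT$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Proposition \ref{prop:universal} to finitely many weight vectors generating $M$.

For (b), note that a morphism $f:X\to Y$ with $Y\in\cT$ is the same as a finite list of weight vectors $f_s\in\Hom(X,T_{\alpha^{(s)}})$ of $SW(X)$. The map $SW(f)$ sends the generator $\iota_{\alpha^{(s)}}$ of the $s$-th summand of $SW(Y)$ to $f_s$. So its image is the submodule generated by the $f_s$. Every finitely generated submodule is generated by such a list.
\end{proof}

\subsection{Exactness}

\begin{lemma}\label{lem:exact}
The functor $SW$ takes values in $\Op$, and $\hSW$ is exact.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:injective}, all but finitely many $T_\alpha$ are injective. For a monomorphism $X'\to X$, the map $SW(X)\to SW(X')$ is therefore onto on all but finitely many weight spaces. Weight spaces are finite-dimensional by (A1), so
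\begin{equation}\label{eq:coker}
\dim\Coker\bigl(SW(X)\to SW(X')\bigr)<\infty .
\end{equation}

Now let $X\in\cA$. Choose $f:X\to Y$ with $Y\in\cT$ such that $K=\Ker f$ has minimal length. Every $h:X\to T_\alpha$ vanishes on $K$, since otherwise $(f,h)$ would have a smaller kernel. Hence $SW(X)=SW(X/K)$. Applying \eqref{eq:coker} to $X/K\to Y$, we see that the image of $SW(f)$ has finite codimension in $SW(X)$. This image is finitely generated by Corollary \ref{cor:generation}(b). So $SW(X)$ is finitely generated, and it lies in $\Op$.

Finally, $SW$ is left exact, and $\hat\pi$ is exact and kills the cokernels \eqref{eq:coker}. So $\hSW$ is exact.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:exact}, $\hSW:\cA^{op}\to\hO$ is an exact functor. We check the two hypotheses of Lemma \ref{lem:Serre}.

Hypothesis (a) follows from Corollary \ref{cor:generation}(a) by applying $\hat\pi$.

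For (b), a subobject of $\hSW(X)$ has the form $\hat\pi(N)$ for a submodule $N\subset SW(X)$. This submodule is finitely generated, because $SW(X)\in\Op$. By Corollary \ref{cor:generation}(b), $N$ is the image of some $SW(f)$. Hence $\hat\pi(N)$ is the image of $\hSW(f)$.

So $\hSW$ is essentially surjective and induces an equivalence
$$\bigl(\cA/\Ker(\hSW)\bigr)^{op}=\cA^{op}/\Ker(\hSW)^{op}\longrightarrow\hO .$$
This proves the theorem. \qed

\begin{remark}
In the body of \cite{EA}, the category $\hO$ is defined as the quotient by the polynomial $\gl(V)$-modules of degree $t$. The theorem holds with this definition too. If $n\ge1$, the weights $(t-|\alpha|,\alpha_1,\dots,\alpha_n)$ of a finite-dimensional module in $\Op$ are stable under permutations. They therefore lie in $\bZ_+^{n+1}$, and the module is polynomial. So the two subcategories coincide for $n\ge1$, and they clearly coincide for $n=0$, $t\in\bZ_+$. In the remaining case $n=0$, $t\notin\bZ_+$, there are no non-zero polynomial modules of degree $t$. Here $\cA$ is semisimple, so $SW$ itself is exact, and the proof applies with $\hat\pi=\id$.
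\end{remark}

\begin{remark}
An object $X$ lies in $\Ker(\hSW)$ exactly when $(U^{\otimes k}\otimes\Hom(X,\Delta_k))^{S_k}=0$ for all large $k$. By classical Schur-Weyl duality, this means that for large $k$ the Young diagram of every simple constituent of the $S_k$-module $\Hom(X,\Delta_k)$ has at least $\dim V$ rows. The images of the individual simple and standard objects, and the compatibility of $\hSW$ with duals, are further results of \cite{EA}. They are not part of Theorem \ref{thm:main}, and we do not reprove them.
\end{remark}

\begin{thebibliography}{BLM}

\bibitem[BLM]{BLM} A. Beilinson, G. Lusztig, R. MacPherson, \emph{A geometric setting for the quantum deformation of $GL_n$}, Duke Math. J. 61 (1990), 655--677.

\bibitem[CO]{CO} J. Comes, V. Ostrik, \emph{On blocks of Deligne's category $\Rep(S_t)$}, Adv. Math. 226 (2011), 1331--1377; arXiv:0910.5695.

\bibitem[CO2]{CO2} J. Comes, V. Ostrik, \emph{On Deligne's category $\Rep^{ab}(S_d)$}, Algebra Number Theory 8 (2014), 473--496; arXiv:1304.3491.

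\bibitem[DK]{DK} A. Day, J. R. Kujawa, \emph{Interpolating Schur algebras}, arXiv:2606.24732.

\bibitem[D]{D} P. Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai, 2007, 209--273.

\bibitem[DG]{DG} S. Doty, A. Giaquinto, \emph{Presenting Schur algebras}, Int. Math. Res. Not. 2002, no. 36, 1907--1944; arXiv:math/0108046.

\bibitem[EA]{EA} I. Entova-Aizenbud, \emph{Schur-Weyl duality for Deligne categories}, Int. Math. Res. Not. 2015, no. 18, 8959--9060; arXiv:1403.5509.

\bibitem[E]{E} P. Etingof, \emph{Representation theory in complex rank, I}, Transform. Groups 19 (2014), 359--381; arXiv:1401.6321.

\bibitem[FHL]{FHL} J. Flake, N. Harman, R. Laugwitz, \emph{The indecomposable objects in the center of Deligne's category $\Rep\,S_t$}, Proc. Lond. Math. Soc. (2023), doi:10.1112/plms.12509; arXiv:2105.10492.

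\bibitem[G]{G} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem[Gr]{Gr} J. A. Green, \emph{Polynomial representations of $GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem[H]{H} N. Harman, \emph{Stability and periodicity in the modular representation theory of symmetric groups}, arXiv:1509.06414.

\bibitem[R]{R} C. Ryba, \emph{A permutation module Deligne category and stable patterns of Kronecker coefficients}, arXiv:1909.04100.

\end{thebibliography}

\end{document}
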